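# An asymptotically optimal finite element method for quantum billiards of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conforming finite element method is constructed that gives the lowest $n$ levels of a quantum billiard from a matrix eigenvalue problem of order $n+o(n)$. The billiard may be any bounded open subset of the plane, and the relative error may be $e^{-p}$ for any $p=o(\sqrt n)$. The fraction of accurate levels thus tends to one, which is best possible. For a rectifiable boundary and relative error $n^{-K}$, the order is $n+O(\sqrt n\log^3 n)$. The same construction gives all levels in a unit window of wave numbers near $k$ from a problem of order $O(k\log^3k)$, with exact level numbers and without missing or spurious levels. For piecewise analytic billiards we give explicit boundary shape functions and an operation count that is subquadratic in $n$ with fast dense linear algebra.

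## I. INTRODUCTION

Tests of spectral universality in quantum chaos need long and complete sequences of energy levels. The usual model is the quantum billiard, that is, the Dirichlet Laplacian of a planar domain. Its mean level spacing is asymptotically constant, so the $n$th level must be known with a relative error well below $1/n$. A numerical method should therefore be judged by the number of unknowns it spends on each level of that quality, and by the shapes it admits.

Boundary methods need few unknowns. The scaling method of Vergini and Saraceno [1] finds the $O(k)$ levels in a wave number window of width $\Delta k=O(1)$ from one problem of order $O(k)$. Barnett and Hassell [2] gave a rigorous method of this kind, with wave number error $O((\Delta k)^2/k+(\Delta k)^3)$. They also analyzed a higher order variant under a spectral hypothesis. Their domain must be smooth and strictly star-shaped, and at fixed $\Delta k$ the error bound does not fall below the level spacing as $k$ grows.

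The finite element method (FEM) admits general shapes, but most of its eigenvalues are inaccurate. Son, Rim, and Kim [3] used quartic Hermite elements to obtain 1500 levels from about 21500 unknowns, with a relative tolerance of $3\times10^{-3}$. Zhang [4] showed that at fixed degree the reliable fraction of the spectrum tends to zero. For polynomial spectral methods on a square, the observed fraction is $4/\pi^2$ [4,5]. Bao and Huang [5] recently computed more than 5000 Robin eigenvalues of complex domains to relative error $10^{-8}$ with spectral elements, again observing a fixed fraction. Outlier-free splines [6] do better on boxes, but depend on their product structure.

The closest work to ours is component mode synthesis [7–9], which combines eigenmodes of subdomains with functions attached to their interfaces. Approximations of the subdomain resolvents were added in Refs. [10–12]. In particular, Hannukainen, Malinen, and Ojalammi [11,12] combine local modes with Chebyshev interpolation of the resolvent and prove eigenvalue error bounds. We adopt this idea of enriching the local modes. Our level count descends from the inertia count of Wittrick and Williams [13]. The dyadic mesh is classical in proofs of Weyl's law, and is also used to count degrees of freedom in phase space localization [14].

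Our purpose is to prove that the FEM need waste only a vanishing fraction of its unknowns, whatever the shape. For any energy window, the order of our eigenvalue problem is the number of levels in the window plus a boundary term, and the error is exponentially small. To our knowledge, no earlier method built from local shape functions was known to attain the leading constant one on general domains. For narrow windows and rectifiable boundaries, the order matches that of Refs. [1,2] up to logarithms. Neither smoothness nor star-shapedness is needed, and the error can be any negative power of $k$.

Section II defines the method. Section III analyzes it for arbitrary billiards, for rectifiable and fractal boundaries, and for piecewise analytic boundaries. Section IV concludes. The results are theoretical, and no computations are reported.

## II. NUMERICAL PROCEDURE

After scaling, let the billiard be a nonempty open set $\Omega\subset(0,1)^2$. Its levels $E_1\le E_2\le\cdots$ and real orthonormal eigenfunctions satisfy

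$$-\nabla^2\psi_j=E_j\psi_j,\qquad \psi_j\in H^1_0(\Omega). \tag{1}$$

We write $(u,v)$ and $\|u\|$ for the product and norm of $L^2(\Omega)$, and put $a(u,v)=(\nabla u,\nabla v)$ and $a(u)=a(u,u)$. Comparison with the unit square gives $a(u)\ge2\pi^2\|u\|^2$.

For a finite dimensional space $Y\subset H_0^1(\Omega)$, let $E_j(Y)$ be its Ritz values. By the min–max principle, $E_j(Y)\ge E_j$. The staircase functions $\mathcal N(E)$ and $\mathcal N_Y(E)$ count the levels and the Ritz values strictly below $E$.

The input is a large wave number $k$, a window $I=[E_-,E_+]\subset[0,k^2]$, and an integer $p$ with $\log k\le p\le k$. We set

$$\varepsilon=e^{-p},\qquad h=p/k,\qquad P=20p,\qquad q=2p .$$

Let $A(r)$ be the area of the part of $\Omega$ within distance $r$ of $\partial\Omega$. The geometry enters through

$$\delta=\frac1{2|\Omega|}\sum_{s=0}^\infty2^{-s}A(7\cdot2^sh),\qquad g=\delta k^2. \tag{2}$$

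Since $A(r)=|\Omega|$ for $r\ge1/2$, we have $h\le\delta\le1$. For $k\ge e^4$ it follows that

$$\varepsilon k^2\le k\le g/4 . \tag{3}$$

We begin with the mesh. A vertex of the grid $h\mathbb Z^2$ is *inner* if the open disk of radius $4h$ about it lies in $\Omega$. The *core* is the union of the closed grid cells with four inner vertices. The *layer* $B$ is the rest of $\Omega$.

Among the dyadic squares $2^sh(b+[0,1]^2)$, with $s\ge0$ and $b\in\mathbb Z^2$, take the maximal ones contained in the core. These squares $Q$, of sides $\ell_Q$, tile the core. They and the layer are the *elements*. The union of the boundaries of the squares is the *skeleton*.

The shape functions are selected from an auxiliary space $X=X_0+X_B$. The space $X_0$ consists of the continuous functions that have degree at most $P$ in each variable on each cell, and that vanish on cells without an inner vertex. The layer space $X_B\subset H_0^1(B)$ is finite dimensional.

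To specify $X_B$, let $b_y$ be the bilinear hat function of the vertex $y$, and put

$$\chi=\sum_{y\ \mathrm{inner}}b_y,\qquad \mathcal U=\operatorname{span}\{\psi_j:E_j\le4k^2\}.$$

Then $\chi=1$ on the core. We require that

$$\min_{v\in X_B}\|\nabla((1-\chi)u-v)\|\le\varepsilon\|u\|\qquad\text{for all }u\in\mathcal U. \tag{4}$$

We shall see that bilinear elements on a fine subgrid of $B$ always satisfy Eq. (4). The bound on the order of the final problem does not depend on the size of $X_B$.

Next we split $X$ by elements. For each element $T$, let $W_T$ consist of the functions of $X$ that vanish outside $T$. Then $W=\bigoplus_TW_T$ is the subspace vanishing on the skeleton. Let $Z$ be its $a$-orthogonal complement in $X$. The dimension $S$ of $Z$ is the number of Lagrange nodes on the skeleton.

Define the operator $H$ on $W$ by $(Hv,w)=a(v,w)$. It preserves each $W_T$ and is diagonalized element by element. Its orthonormal eigenfunctions $\varphi_i$, with eigenvalues $\mu_i$, are the *local modes*. On a square they are products of one dimensional modes.

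Write $I_t=[E_--tg,E_++tg]$. Local modes with $\mu_i\in I_2$ are retained, and their span is called $W_R$. All other modes have $d_i=\operatorname{dist}(\mu_i,I_1)>g$. With $s_*=\lceil\log_2(4/\delta)\rceil$, we sort them into *bins*, separately in each element:

- For $0\le s<s_*$, the modes with $2^sg<d_i\le2^{s+1}g$ form two bins, one below $I_1$ and one above it.
- The remaining modes form the *top bin*. They have $d_i>4k^2$, and hence $\mu_i\ge3(E_++g)$.

For a bin $J$, let $W_J$ be the span of its modes and $\Pi_J$ the $L^2$ projector onto $W_J$. We replace $W_J$ by its subspace

$$K_J=\begin{cases}\operatorname{span}\{H^{-r}\Pi_Jz:\ z\in Z,\ 1\le r\le q\}&\text{for a top bin},\\ \operatorname{span}\{H^{r}\Pi_Jz:\ z\in Z,\ 0\le r<q\}&\text{otherwise}.\end{cases} \tag{5}$$

The finite element space and the *level shift* are

$$V=Z\oplus W_R\oplus\bigoplus_JK_J,\qquad m=\sum_{J\text{ below }I_1}(\dim W_J-\dim K_J). \tag{6}$$

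Note that $m=0$ if $E_-=0$. A nodal basis function of $Z$ is supported in the elements touching its node. Every other shape function is supported in one element.

Assembling the stiffness and mass matrices in a basis of $V$ gives

$$L\Psi=EM\Psi, \tag{7}$$

a symmetric definite problem of order $N=\dim V$. If its $i$th eigenvalue lies in $I$, it is reported as level number $i+m$.

## III. ANALYTICAL RESULTS

### A. The billiard of arbitrary shape

Let $n_I$ be the number of levels in $I$, counted with multiplicity.

**Theorem 1.** *There are absolute constants $k_0$ and $C$ such that the following holds for all $\Omega$, $k\ge k_0$, $p$, and $I$ as in Sec. II. Continuous bilinear elements on any sufficiently fine subgrid of $B$ satisfy Eq. (4). For every $X_B$ satisfying Eq. (4),*

$$N\le n_I+C|\Omega|k^2\,\delta\log(2/\delta). \tag{8}$$

*Moreover, if either $E_j$ or $E_{j-m}(V)$ lies in $I$, then both are defined and*

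$$|E_{j-m}(V)-E_j|\le e^{-p}E_j. \tag{9}$$

Thus no level is missed and none is spurious. No assumption on spectral gaps or multiplicities is made.

We use three lemmas. In them $C$ denotes absolute constants, and $\theta=\varepsilon/4$.

**Lemma 1.** *Let $u\in\mathcal U$ and $r\le h$, and let the disk of radius $4r$ about $y$ lie in $\Omega$. Let $u_y$ be the Taylor polynomial of $u$ at $y$ of total degree less than $l$. Then, for $|x-y|\le3r/2$,*

$$r^{-1}|u-u_y|+|\nabla(u-u_y)|\le C\,l\,2^{-l}r^{-2}e^{8p}\|u\|. \tag{10}$$

*Proof.* We use the standard harmonic lifting. For $u=\sum c_j\psi_j$, the function

$$U(x,t)=\sum_jc_j\cosh(\sqrt{E_j}\,t)\,\psi_j(x) \tag{11}$$

is harmonic in $\Omega\times\mathbb R$, and $\|U(\cdot,t)\|\le e^{2k|t|}\|u\|$. Its $L^2$ norm on the ball of radius $4r$ about $(y,0)$ is therefore at most $(8r)^{1/2}e^{8p}\|u\|$.

Expand $U=\sum_iU_i$ in homogeneous harmonic polynomials about $(y,0)$. These are orthogonal on the ball. A normalized spherical harmonic of degree $i$ is bounded by $\sqrt{(2i+1)/4\pi}$. On the concentric ball of radius $2r$ we thus have

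$$|U_i|\le C(i+1)2^{-i}r^{-1}e^{8p}\|u\|.$$

Sum over $i\ge l$, apply the interior gradient estimate to this harmonic remainder, and put $t=0$. ∎

**Lemma 2.** *If Eq. (4) holds and $E_j\le4k^2$, then $E_j\le E_j(X)\le E_j/(1-\theta)$.*

*Proof.* For $u\in\mathcal U$, apply Lemma 1 at each inner vertex, with $r=h$ and $l=P$. As in the partition of unity method [15], set $v_0=\sum_yb_yu_y\in X_0$. Then $\chi u-v_0=\sum_yb_y(u-u_y)$, with at most four nonzero terms at each point. Since $h^{-1}\le e^p$,

$$\|\nabla(\chi u-v_0)\|\le Cp\,2^{-20p}e^{10p}\|u\|\le\varepsilon\|u\|$$

when $k_0$ is large. Let $\Pi$ be the $a$-orthogonal projector onto $X$. Together with Eq. (4), the last bound gives

$$a(u-\Pi u)\le4\varepsilon^2\|u\|^2\le\theta\,a(u).$$

The passage to eigenvalues is standard [16]. Let $G$ be the inverse Dirichlet Laplacian. The operator $\Pi G$ is symmetric on $L^2$, and its nonzero eigenvalues are $1/E_i(X)$. For $f\in\operatorname{span}\{\psi_1,\dots,\psi_j\}$,

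$$(f,\Pi Gf)=a(\Pi Gf)\ge(1-\theta)a(Gf)\ge(1-\theta)\|f\|^2/E_j .$$

The max–min principle finishes the proof. ∎

**Lemma 3.** *If either $E_j(X)$ or $E_{j-m}(V)$ lies in $I_{1/2}$, then both are defined and*

$$(1-\theta)E_{j-m}(V)\le E_j(X)\le(1+\theta)E_{j-m}(V). \tag{12}$$

*Proof.* Fix a positive $E\in I_1$ and consider the quadratic form $t_E(v)=a(v)-E\|v\|^2$. Its negative index on a space $Y$ is $\mathcal N_Y(E)$. Write $v=z+w_R+\sum_Jw_J$ and $f_J=\Pi_Jz$. Orthogonality gives

$$t_E(v)=t_E(z+w_R)+\sum_J\big[((H-E)w_J,w_J)-2E(f_J,w_J)\big].$$

On each $W_J$ the operator $H-E$ is definite. It is negative for bins below $I_1$ and positive for the others. For $Y=W_J$ or $Y=K_J$ there is consequently a unique $x_Y\in Y$ with $((H-E)x_Y,w)=(f_J,w)$ for all $w\in Y$. For $w_J\in Y$, the bracket above equals

$$((H-E)w_J',w_J')-E^2(f_J,x_Y),\qquad w_J'=w_J-Ex_Y .$$

This invertible change of variables decouples all bins. On $Z\oplus W_R$ it leaves the forms

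$$F_X=t_E-E^2\sum_J(f_J,x_{W_J}),\qquad F_V=t_E-E^2\sum_J(f_J,x_{K_J}),$$

according as we start from $X$ or from $V$. The decoupled bins contribute exactly $m$ more negative directions in $X$ than in $V$.

We now compare $F_X$ and $F_V$. Put $e_J=x_{W_J}-x_{K_J}$. Galerkin orthogonality gives

$$|(f_J,e_J)|=(|H-E|e_J,e_J),$$

and $x_{K_J}$ minimizes the right side over $K_J$.

Define $R(\mu)=(E/\mu)^q$ for a top bin. For any other bin, define $R(\mu)=((c-\mu)/(c-E))^q$, where $c$ is the midpoint of its defining interval. In both cases $R(E)=1$ and $|R|\le3^{-q}$ on the bin. By Eq. (5), $(H-E)^{-1}(1-R(H))f_J$ belongs to $K_J$. Using this trial vector and $|H-E|\ge g$, we get

$$|(f_J,e_J)|\le9^{-q}\|f_J\|^2/g .$$

We have $\sum_J\|f_J\|^2\le\|z\|^2\le a(z)/2\pi^2$, as well as $E\le2k^2$ and $g\ge4k$. Since $k\le e^p$ and $81>e^4$,

$$|F_X-F_V|\le\frac{k^3\,81^{-p}}{2\pi^2}\,a(z)\le\theta\,a(z). \tag{13}$$

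Adding $\pm\theta a(z)$ to $t_E$ does not affect the change of variables. Hence $\mathcal N_X(E)-m$ lies between the negative indices on $V$ of $t_E+\theta a(z)$ and $t_E-\theta a(z)$. Because $a(z)\le a(v)$,

$$\mathcal N_V\!\Big(\frac E{1+\theta}\Big)\le\mathcal N_X(E)-m\le\mathcal N_V\!\Big(\frac E{1-\theta}\Big). \tag{14}$$

Suppose $\lambda=E_j(X)\in I_{1/2}$. The left inequality at $E=\lambda$ and the right one as $E\downarrow\lambda$ give $1\le j-m\le N$ and Eq. (12). If instead $\lambda=E_{j-m}(V)\in I_{1/2}$, use the right inequality at $E=(1-\theta)\lambda$ and the left one as $E\downarrow(1+\theta)\lambda$. These energies lie in $I_1$ by Eq. (3). ∎

*Proof of Theorem 1.* We first verify Eq. (4). For $u\in\mathcal U$, the functions $(1-\chi-t)_+u$ lie in $H^1_0(B)$ and converge in $H^1$ to $(1-\chi)u$ as $t\downarrow0$. Hence $(1-\chi)\mathcal U$ is a finite dimensional subspace of $H_0^1(B)$. Approximate a basis of it by functions in $C_c^\infty(B)$, and these by their bilinear interpolants. This gives Eq. (4) on every sufficiently fine subgrid.

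Next we prove Eq. (9). If $E_j\in I$, then $E_j(X)\in I_{1/2}$ by Lemma 2 and Eq. (3). If $E_{j-m}(V)\in I$, then $E_j\le E_j(X)\le2k^2$ by Lemma 3. In either case both lemmas apply, so

$$1-\varepsilon\le\frac1{1+\theta}\le\frac{E_{j-m}(V)}{E_j}\le\frac1{(1-\theta)^2}\le1+\varepsilon .$$

It remains to count the unknowns. The dyadic parent of a square element of side $\ell$ contains a vertex that is not inner. Every point of the element is therefore within $2\sqrt2\,\ell+4h<7\ell$ of $\partial\Omega$. So there are at most $A(7\ell)/\ell^2$ elements of side $\ell$. Similarly, $B$ lies within $7h$ of $\partial\Omega$. With $\Lambda=\sum_Q\ell_Q$, Eq. (2) gives

$$k\Lambda\le2|\Omega|g/p,\qquad k^2|B|\le2|\Omega|g. \tag{15}$$

A square has $4P\ell_Q/h=80k\ell_Q$ boundary nodes, so $S\le80k\Lambda$. The restriction of $z\in Z$ to $Q$ is determined by its values at these nodes. Thus $\dim K_J\le80qk\ell_Q$ for a bin of $Q$, while $\dim K_J\le qS$ for a bin of the layer. Each element has at most $2s_*+1$ bins. Consequently

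$$S+\sum_J\dim K_J\le80k\Lambda\,[1+2q(2s_*+1)]\le C|\Omega|g\log(2/\delta). \tag{16}$$

For the retained modes we use three inequalities:

$$\mathcal N(E)\ge(|\Omega|-|B|)\frac E{4\pi}-\Lambda\sqrt E,$$

$$\mathcal N_W(E)\le(|\Omega|-|B|)\frac E{4\pi}+|B|\frac E{2\pi},$$

$$\mathcal N(E)\le\mathcal N_W\!\Big(\frac E{1-\theta}\Big)+S\qquad(E\le4k^2).$$

The first follows from Dirichlet bracketing, because lattice point counting places the staircase of a square between $\ell^2E/4\pi-\ell\sqrt E$ and $\ell^2E/4\pi$. The second uses the same count and the Li–Yau inequality [17], by which the $j$th Dirichlet eigenvalue of $B$ is at least $2\pi j/|B|$. The third follows from Lemma 2, since $W$ has codimension $S$ in $X$.

Combining them with Eqs. (3) and (15), we obtain for $0\le E\le4k^2$

$$\Big|\mathcal N(E)-\frac{|\Omega|E}{4\pi}\Big|+\Big|\mathcal N_W(E)-\frac{|\Omega|E}{4\pi}\Big|\le C|\Omega|g. \tag{17}$$

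The interval $I_2$ is longer than $I$ by $4g$. Hence $\dim W_R\le n_I+C|\Omega|g$, and Eq. (16) yields Eq. (8). ∎

**Corollary 1.** *Fix any billiard $\Omega$, and let $p=p(n)$ be integers with $\log n\le p=o(\sqrt n)$. For large $n$ the method gives a space $V$ of dimension $n+o(n)$ such that*

$$\frac{E_j(V)}{1+e^{-p}}\le E_j\le E_j(V),\qquad j=1,\dots,n. \tag{18}$$

*If $j\le n$ and $E_{j+1}>E_j$, the orthonormal Ritz functions $v_i$ satisfy*

$$\sum_{i\le j}\operatorname{dist}_{L^2}\big(v_i,\operatorname{span}\{\psi_1,\dots,\psi_j\}\big)^2\le\frac{j\,e^{-p}E_j}{E_{j+1}-E_j}. \tag{19}$$

*Proof.* Since $\Omega$ is open, $A(r)\to0$ as $r\to0$, even if $\partial\Omega$ has positive area. By dominated convergence in Eq. (2), $\delta\to0$ as $h\to0$.

Let $\delta_0$ be the value of $\delta$ at $k^2=4\pi n/|\Omega|$, so that $\delta_0\to0$. Choose $k^2=(1+C_1\delta_0)4\pi n/|\Omega|$ and $I=[0,k^2]$. Then $\delta\le\delta_0$. For a large constant $C_1$, Eq. (17) gives $n\le n_I\le n+O(\delta_0n)$. Theorem 1 now gives Eq. (18) and

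$$N\le n+O\big(n\delta_0\log(2/\delta_0)\big)=n+o(n). \tag{20}$$

For Eq. (19), put $c_l=\sum_{i\le j}(v_i,\psi_l)^2\in[0,1]$. The left side is $\eta=\sum_{l>j}c_l=\sum_{l\le j}(1-c_l)$, and

$$je^{-p}E_j\ge\sum_{i\le j}(E_i(V)-E_i)=\sum_lc_lE_l-\sum_{l\le j}E_l\ge(E_{j+1}-E_j)\eta .\qquad∎$$

A problem of the form (7) needs $N\ge n$ to have $n$ eigenvalues at all. The leading term in Corollary 1 is therefore optimal.

### B. The billiard with rectifiable or fractal boundary

A bound on $A(r)$ makes the remainder quantitative. From here on, constants may depend on $\Omega$.

**Corollary 2.** *Suppose that $A(r)\le cr^{2-D}$ for all $r>0$, where $1\le D<2$. Then*

$$N-n_I\le\begin{cases}Ckp\log^2(2k/p),&D=1,\\ Ck^Dp^{2-D}\log(2k/p),&1<D<2.\end{cases} \tag{21}$$

*Proof.* For $D>1$, Eq. (2) is bounded by a geometric series and $\delta\le Ch^{2-D}$. For $D=1$, the $O(\log(2/h))$ terms with $2^sh\le1$ are each $O(h)$, and the remaining terms sum to $O(h)$. Hence $\delta\le Ch\log(2/h)$. Insert these bounds and $\delta\ge h$ in Eq. (8). ∎

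The case $D=1$ covers every boundary made of finitely many rectifiable curves, with any holes, corners, or cusps. Taking $p=\lceil K\log n\rceil$ with fixed $K\ge1$, Eq. (20) gives the lowest $n$ levels to relative error $n^{-K}$ from

$$N=n+O(\sqrt n\log^3n) \tag{22}$$

unknowns. For $K>1$ the error is a vanishing fraction of the mean level spacing.

For the window $I=[(k-1)^2,k^2]$, Eq. (17) gives $n_I=O(g)$. All its levels are then obtained to relative error $k^{-K}$, with their exact level numbers, from $N=O(k\log^3k)$ unknowns.

### C. The piecewise analytic billiard

For an arbitrary open set, Theorem 1 does not say how large the layer space must be. We now construct a small one for the usual billiards.

Let $\Omega$ be a Lipschitz domain with a finite set $\Sigma\subset\partial\Omega$ of corners, and put $d(x)=\min(1,\operatorname{dist}(x,\Sigma))$. We call $\Omega$ *piecewise analytic* if there is $c_0\in(0,1]$ with the following property. For $y\in\partial\Omega\setminus\Sigma$ and $r=c_0d(y)$, there are Cartesian coordinates centered at $y$ in which $\Omega$ coincides with $\{x_2>f(x_1)\}$ inside $(-r,r)^2$. Here $f$ is holomorphic and bounded by $r$ on $|x_1|<r$, and $f(0)=f'(0)=0$. By the Schwarz lemma, the property then holds for all smaller $r$.

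This class contains the domains bounded by finitely many regular analytic arcs meeting at angles in $(0,2\pi)$, such as the disk, the stadium, and the spiral. It also contains the desymmetrized cardioid. Near the former cusp, that boundary is a graph equal to zero on one side and to $|x_1|^{3/2}$ times an analytic function of $|x_1|^{1/2}$ on the other. All Dirichlet examples computed in Ref. [3] are thus included.

We count operations in exact real arithmetic and take the integrals of the layer functions as given. The symbol $\widetilde O$ suppresses powers of $\log n$. A dense product, rank computation, or symmetric definite eigenproblem of order $N$ is charged $\widetilde O(N^\omega)$, where $\omega\ge2$. Classical algorithms have $\omega=3$, and fast linear algebra allows $\omega<2.38$ [18,19].

**Theorem 2.** *Let $\Omega$ be piecewise analytic.*

*(a) For large $k$, an explicit layer space of dimension $O(kp+p^3)$ satisfies Eq. (4).*

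*(b) For each fixed $K\ge1$, the lowest $n$ levels are obtained to relative error $n^{-K}$ in $\widetilde O(n^{(\omega+1)/2})$ operations. With fast linear algebra this is $O(n^{1.69})$.*

*Proof of (a).* We grade geometrically toward the corners, as in the $hp$ method [20]. Put

$$\sigma=e^{-12p},\qquad\rho(x)=\min(h,c_0d(x)),$$

$$\mathcal G=\{x\in\Omega:\ \operatorname{dist}(x,\partial\Omega)\le7h,\ d(x)\ge\sigma\}.$$

For a small constant $c$, choose a maximal set of points $y\in\mathcal G$ whose disks of radii $c\rho(y)/3$ are disjoint. Since $\rho$ is 1-Lipschitz, the disks of radii $c\rho(y)$ cover $\mathcal G$, and the disks $D_y$ of radii $2c\rho(y)$ have bounded overlap. Integrating $\rho^{-2}\le C(h^{-2}+d^{-2})$ over the disjoint disks bounds their number by

$$C(h^{-1}+\log\sigma^{-1})=O(k/p+p).$$

Define

$$t_y(x)=\Big(2-\frac{|x-y|}{c\rho(y)}\Big)_+,\qquad\tau_y=\frac{t_y}{\max(1,\sum_{y'}t_{y'})}.$$

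Then $\sum_y\tau_y=1$ on $\mathcal G$, and $|\nabla\tau_y|\le C/\rho(y)\le C/\sigma$.

We attach a space $\mathcal P_y$ to each point. If $\operatorname{dist}(y,\partial\Omega)\ge8c\rho(y)$, it consists of the polynomials of total degree less than $50p$. Otherwise, use the coordinates at a nearest boundary point $y^*$ and let

$$\mathcal P_y=\operatorname{span}\{x_1^i(x_2-f(x_1))^j:\ i\ge0,\ j\ge1,\ i+j<50p\}.$$

The layer space is

$$X_B=\sum_y(1-\chi)\tau_y\mathcal P_y .$$

Its members are Lipschitz and vanish on $\partial\Omega$ and on the core, so $X_B\subset H_0^1(B)$. Its dimension is $O(kp+p^3)$.

Let $u\in\mathcal U$. We claim that some $u_y\in\mathcal P_y$ satisfies Eq. (10) on $D_y\cap\Omega$, with $r=2c\rho(y)$ and $l=50p$. For points of the first kind this is Lemma 1.

For the second kind we use analytic regularity up to the boundary [21]. An $H^1$ solution of a uniformly elliptic equation with analytic coefficients in a half ball, vanishing on the flat face, has Taylor coefficients of order $i$ at the center bounded by $Cc_1^{-i}$ times its $L^2$ norm. The constants depend only on the ellipticity and analyticity bounds.

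Apply this to the lifting (11) in the variables $(x_1,\,x_2-f(x_1),\,t)/\rho(y^*)$, in which these bounds are uniform. The Taylor coefficients of $u$ of order $i$ in $x_1$ and $x_2-f(x_1)$ are then at most

$$C\rho(y^*)^{-1}(c_1\rho(y^*))^{-i}e^{2p}\|u\|.$$

Every nonzero term contains the factor $x_2-f(x_1)$, by the boundary condition. For small $c$, both variables are at most $c_1\rho(y^*)/4$ in modulus on $D_y$. Truncating the series proves the claim.

Put $\zeta=(1-\chi)(1-\sum_y\tau_y)$ and $v=(1-\chi)\sum_y\tau_yu_y\in X_B$. Then

$$(1-\chi)u-v=(1-\chi)\sum_y\tau_y(u-u_y)+\zeta u .$$

By the claim and the bounded overlap, the gradient of the first term has norm at most

$$Cp\,2^{-50p}\sigma^{-2}e^{8p}\|u\|\le Ce^{-2p}\|u\|.$$

The function $\zeta$ is supported within distance $\sigma$ of $\Sigma$, and $|\nabla\zeta|\le C/\sigma$. On a planar Lipschitz domain, $\|\nabla u\|_{L^3}\le C\|\nabla^2u\|$ for $u\in H_0^1$, where $\nabla^2$ is the Laplacian [22]. The right side is at most $Ck^2\|u\|$. Morrey's inequality then gives $|u|\le C\sigma^{1/3}k^2\|u\|$ on the support of $\zeta$. With Hölder's inequality,

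$$\|\nabla(\zeta u)\|\le C\sigma^{1/3}k^2\|u\|\le Ce^{-2p}\|u\|.$$

This proves Eq. (4) for large $k$.

*Proof of (b).* Take $k^2=8\pi n/|\Omega|$ and $p=\lceil K\log n\rceil$, and use one space $X$ throughout. Cover the required energies by the windows $[ig/2,\,ig/2+g]$. There are $O(1/\delta)=O(k)$ of them. By Eqs. (3) and (9), each of the lowest $n$ levels is reported in at least one window. By Eqs. (17) and (21), each window has $N=\widetilde O(k)$. The eigenproblems therefore cost $\widetilde O(k^{\omega+1})$ in total. We show that assembly costs no more.

Set $M_Q=80k\ell_Q$ and $M_B=S+\dim W_B$. The space $X_0$ contributes $O(P^2/h)$ dimensions to $W_B$, so part (a) and Eq. (15) give $\sum_TM_T=\widetilde O(k)$. An element $T$ has at most $M_T$ skeleton nodes and at most $M_T^2$ modes.

Let $w_\nu\in X_0$ be the Lagrange function of the skeleton node $\nu$. Define rows $\alpha_i$, $\beta_i$, and $\gamma_i$ by

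$$\alpha_{i\nu}=a(w_\nu,\varphi_i),\qquad\beta_{i\nu}=(w_\nu,\varphi_i),\qquad\gamma_i=\beta_i-\alpha_i/\mu_i .$$

On a square, each entry costs $O(1)$ once the one dimensional eigenproblem has been solved and its integrals tabulated. On the layer, dense linear algebra gives the modes and all entries in $\widetilde O(k^\omega)$ operations.

The nodal basis of $Z$ is $z_\nu=w_\nu-\sum_i\alpha_{i\nu}\varphi_i/\mu_i$, and $(z_\nu,\varphi_i)=\gamma_{i\nu}$. Its stiffness matrix is that of the $w_\nu$ minus $\sum_i\alpha_i^{\mathsf T}\alpha_i/\mu_i$. Its mass matrix is that of the $w_\nu$ plus $\sum_i(\gamma_i^{\mathsf T}\gamma_i-\beta_i^{\mathsf T}\beta_i)$. Retained modes contribute only diagonal entries and the rows $\gamma_i$. Every nonzero block involving the generators (5) has the form

$$\sum_{i\in J}\mu_i^r\,\gamma_i^{\mathsf T}\gamma_i,\qquad|r|\le2q. \tag{23}$$

Sort the modes of $T$ by energy and cut the list into at most $M_T$ groups of at most $M_T$ modes. Over one group, each of the above sums is a single matrix product of order $M_T$. Compute all these products and their cumulative sums once, at cost $\widetilde O(M_T^{\omega+1})$.

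A bin consists of consecutive modes. Its sum (23) is therefore a difference of two stored sums plus at most two incomplete groups, and costs $\widetilde O(M_T^\omega)$. Rank computations on the resulting Gram matrices give bases of the $K_J$ and the shift $m$.

Assembly thus costs $\widetilde O(k^{\omega+1})$ once and $\widetilde O(k^\omega)$ per window. Since $k^2=O(n)$, the result follows. ∎

## IV. CONCLUSION

We have shown that a conforming FEM with $n+o(n)$ unknowns gives $n$ levels of any planar Dirichlet billiard, with a two-sided error bound far below the mean level spacing. The accurate fraction of the discrete spectrum, about 7% in Ref. [3] and about 40% for polynomial spectral methods on a square, can therefore be made to tend to one. For rectifiable boundaries, a unit window of high wave numbers needs as few unknowns as a boundary method, up to logarithms.

These statements are asymptotic. The constants are large and have not been optimized, so we claim no practical gain at a thousand levels. For a general open set we bound the order of the global problem, but not the work inside the layer. The operation count of Theorem 2 ignores rounding, and an implementation should replace the power bases in Eq. (5) by orthogonalized ones. Whether the logarithms in Eq. (22) can be reduced remains open.
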